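\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exampleth}[theorem]{Example}
\newenvironment{example}{\begin{exampleth}}{\hfill$\diamond$\end{exampleth}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\chr}{char}

\title{When do linear modifications repair tropicalizations of curves?}
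\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A tropicalization that distorts the skeleton of a projective curve can sometimes be corrected by adding linear forms as new coordinates. We show that a curve of degree $d$ spanning $\PP^r$ has a faithful linear re-embedding whenever its minimal skeleton has gonality greater than $d-2r+2$. In particular, linear tropical modifications repair every smooth plane curve whose skeleton retains the gonality $d-1$ of the curve. For plane curves this bound is sharp in every degree $d\geq4$, and there are Mumford plane curves none of whose cycles can be made visible.

For canonical curves we obtain complete answers in residue characteristic other than $2$. We characterize the curves whose canonical series is faithful, and we determine, in every genus, which tropical curves are faithful tropicalizations of canonical curves. The exceptions form one explicit family. In contrast with genus three, every trivalent metric graph of genus at least six occurs, even a hyperelliptic one.
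\end{abstract}
\maketitle

\section{Introduction}

Tropicalization turns a curve over a valued field into a graph, but a poor choice of coordinates can contract cycles and fold edges. Baker, Payne and Rabinoff proved that some choice is always \emph{faithful}, meaning that it embeds a given Berkovich skeleton isometrically~\cite{BPR1}. These coordinates need not respect the projective geometry of the curve. The mildest remedy is to add only linear forms as new coordinates. This keeps the degree of the curve, and it changes the ambient space by linear tropical modifications in the sense of Mikhalkin~\cite{Mik}. Our goal is to understand when this remedy suffices.

The model case is a plane cubic with bad reduction, whose tropical cycle should have length equal to minus the valuation of the $j$-invariant~\cite{KMM,CS}. Cueto and Markwig showed how to prolong a cycle that is too short by linear modifications~\cite{CM}. They asked whether such modifications can also reveal a missing cycle, and whether the method extends to other Mumford plane curves~\cite[Section~5]{CM}.

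Later work settled the question in large degree and for most quartics. Kawaguchi and Yamaki proved that a complete linear series of degree at least $3g-1$ on a curve of genus $g\geq2$ is faithful, and that degree $3$ suffices in genus one. They also found plane curves of every degree $d\geq4$ for which linear forms fail~\cite{KY}. Brodsky, Joswig, Morrison and Sturmfels observed that many non-hyperelliptic graphs of genus three are not tropical quartics in $\RR^2$~\cite{BJMS}. Hahn, Markwig, Ren and Tyomkin then showed, one combinatorial type at a time, that a trivalent graph of genus three is a faithfully tropicalized quartic in a modified plane exactly when it is not the skeleton of a hyperelliptic curve~\cite{HMRT}. They left the non-trivalent graphs open. In higher genus, Manjunath constructed weakly faithful canonical tropicalizations for $3$-connected planar trivalent graphs~\cite{Man}.

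This leaves two problems. Which intrinsic property of a curve guarantees that linear modifications repair a given embedding? And which tropical curves of arbitrary genus come faithfully from canonical curves?

Our answer to the first problem is gonality. Theorem~\ref{thm:gonality} shows that a linear series of degree $d$ and dimension $r$ is faithful as soon as the minimal skeleton $\Sigma$ satisfies
\begin{equation}\label{eq:main}
\gon(\Sigma)>d-2r+2 .
\end{equation}
This has the shape of the theorem of Green and Lazarsfeld that a very ample line bundle is normally generated if its Clifford index $d-2r$ is smaller than that of the curve~\cite{GL}. The inequality is automatic when $d<2r$, for instance for complete series of degree at least $2g+1$. Our interest is in the range $d\geq2r$, which contains all canonical curves and all plane curves of degree at least four. For a plane curve, \eqref{eq:main} says that the gonality does not drop from the curve to its skeleton. For Mumford curves with general edge lengths in residue characteristic zero, it covers all line bundles of degree at least $\lfloor3g/2\rfloor+2$.

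We solve the second problem completely in residue characteristic other than $2$. Theorem~\ref{thm:noether} shows that the canonical series fails to be faithful exactly for the curves that we call piecewise hyperelliptic. In genus three, this decides which plane quartics can be repaired. Theorem~\ref{thm:classification} lists all tropical curves, with arbitrary valencies and vertex weights, that have no faithful canonical embedding. The dichotomy of~\cite{HMRT} turns out to be a feature of low genus: no trivalent graph of genus at least six is on the list.

Our method replaces the choice of coordinates by the norm that a point of the Berkovich curve induces on the linear series. The link between norms and tropical linear spaces comes from~\cite{KT,JSY,BKKUV}, and we use the reductions of linear series studied by Amini and Baker~\cite{AB}. A combinatorial precursor is the work of Haase, Musiker and Yu~\cite{HMY} and of Amini~\cite{Ami}. They showed that a graph whose complete tropical canonical system fails to separate points is hyperelliptic, and Amini classified these graphs. Most functions in that system do not lift to a given curve, so these results do not yield faithful tropicalizations. The degenerations of canonical curves that we encounter include those in~\cite{FJ}; for plane models of quartics see also~\cite{SSW}. We bound the number of modifications, but our construction uses a skeleton, and we do not claim an efficient algorithm.

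Section~\ref{sec:prelim} collects background on skeleta and gonality, and introduces the norms. Section~\ref{sec:repair} proves the gonality criterion. Section~\ref{sec:canonical} treats canonical curves. Section~\ref{sec:examples} contains two families of plane curves that mark the limits of linear modifications.

\section{Preliminaries}\label{sec:prelim}

Let $K$ be an algebraically closed field, complete for a nontrivial non-Archimedean absolute value. We write $R$ for its valuation ring, $k$ for its residue field, and $\Lambda=\log|K^*|$. Throughout, $X$ is a smooth connected projective curve of genus $g\geq1$ over $K$, and $V\subseteq H^0(X,L)$ is a linear series with $\deg L=d$ and $\dim V=r+1\geq2$.

\subsection{Linear re-embeddings}
A finite spanning set $S\subset V\smallsetminus\{0\}$ defines a map
\[
\trop_S(x)=(\log|s(x)|)_{s\in S}\in\RR^S/\RR(1,\dots,1)
\]
on the complement in $X^{\an}$ of the zeros of the sections in $S$. If $V$ embeds $X$ in $\PP^r$, then $S$ is a \emph{linear re-embedding}. The image $\Trop_S(X)$ is then a tropical curve of degree $d$ in a tropical linear space of dimension $r$. Adding one section to $S$ performs a linear tropical modification of this space.

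\subsection{Skeleta and faithful linear series}\label{ssec:berk}
The following facts can be found in~\cite{BPR2,ABBR}. A \emph{skeleton} is the compact metric graph $\Gamma\subset X^{\an}$ attached to a semistable vertex set. The components of $X^{\an}\smallsetminus\Gamma$ are open discs, and the preimage of an open edge under the retraction $\tau\colon X^{\an}\to\Gamma$ is an open annulus. Every finite set of type~2 points lies in a semistable vertex set.

The \emph{minimal skeleton} $\Sigma$ consists of the points lying in no open disc. It is also the union of the cycles of $X^{\an}$, the points of positive genus, and the arcs joining them. We call $X$ a \emph{Mumford curve} if $\Sigma$ has first Betti number $g$.

A type~2 point $x$ has a smooth projective residue curve $C_x$ over $k$, whose closed points are the tangent directions at $x$. If $|f(x)|=1$, then $f$ has a reduction $\tilde f\in k(C_x)^*$, and the slope of $\log|f|$ in the direction $p$ is $-\ord_p\tilde f$. A finite morphism $f$ of smooth curves induces finite maps $C_x\to C_{f(x)}$, whose degrees add up to $\deg f$ over each fiber. The ramification index at $p$ is the factor by which $f$ stretches the direction $p$.

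\begin{definition}
We say that $V$ \emph{faithfully represents} a skeleton $\Gamma$ if some $\trop_S$ is injective on $\Gamma$ and is an isometry onto its image for the lattice length. We call $V$ \emph{faithful} if it faithfully represents every skeleton.
\end{definition}

For a smooth curve in a torus, the \emph{multiplicity} of a point of the tropical curve is the number of components of the initial degeneration, counted with multiplicity. After subdivision, the multiplicity along an edge is the sum of the stretching factors of the edges of an extended skeleton that map onto it. A compact connected subgraph all of whose points have multiplicity one lifts isometrically to the analytic curve. These two statements are proved in~\cite{BPR1}; the second is Theorem~5.24 there.

\subsection{Gonality of skeleta}\label{ssec:gon}
A loopless skeleton $\Gamma$ and the curves $C_v$ at its vertices form a \emph{metrized complex}~\cite{AB}. The directions of $\Gamma$ are the \emph{marked points} of $C_v$. Divisors are supported on the open edges and on the curves $C_v$. A rational function consists of a piecewise linear function $F$ with integer slopes and functions $f_v\in k(C_v)^*$, with no compatibility required. Its order at a point of an open edge is the sum of the outgoing slopes of $F$. Its order at $p\in C_v$ is $\ord_pf_v$, plus the slope of $F$ in the direction $p$ if $p$ is marked.

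A divisor $\mathcal D$ has rank at least $j$ if $\mathcal D-\mathcal E$ is equivalent to an effective divisor for every effective $\mathcal E$ of degree $j$. It suffices to test divisors $\mathcal E$ supported at unmarked points of the curves $C_v$ \cite[Appendix~A]{AB}. Specialization sends $\dv f$ to the divisor of the function given by $\log|f|$ and the normalized reductions of $f$. Enlarging a skeleton only inserts rational curves in edges and grafts trees of rational curves. Hence retraction to $\Sigma$ preserves degrees and ranks. For a Mumford curve, these ranks are the usual ranks on the metric graph.

We also use the notion of Cools and Draisma~\cite{CD}. A map of metric graphs is a \emph{tropical morphism} if it is piecewise linear with positive integer stretching factors $e_p$ and satisfies two conditions at every point $v$. First, the sum $m$ of the $e_p$ over the directions at $v$ with a given image does not depend on the chosen direction at the image of $v$. Second, the Riemann--Hurwitz inequality
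\begin{equation}\label{eq:RH}
\sum\nolimits_p(e_p-1)\leq 2m-2
\end{equation}
holds, where $p$ runs over all directions at $v$. The degree of the map is the sum of the local degrees $m$ over a fiber. The \emph{tree gonality} of $\Sigma$ is the least degree of a tropical morphism to a tree from a graph obtained by grafting trees onto $\Sigma$. It is at least the divisorial gonality.

\begin{definition}
If $X$ is a Mumford curve and $\chr k=0$, we let $\gon(\Sigma)$ be the tree gonality of $\Sigma$. Otherwise, $\gon(\Sigma)$ is the least degree of a divisor of positive rank on the metrized complex of $\Sigma$.
\end{definition}

In both cases $\gon(\Sigma)$ is at least the divisorial gonality of the metric graph, so the latter may always be used to verify~\eqref{eq:main}.

\subsection{Norms on a linear series}\label{ssec:norms}
Fix a nonzero $s^*\in V$. Every $x\in X^{\an}\smallsetminus X(K)$ defines a norm $N_x(s)=|(s/s^*)(x)|$ on $V$. We write $x\sim y$ if $N_x=N_y$. No map $\trop_S$ separates equivalent points.

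A basis $(s_j)$ is \emph{orthogonal} at $x$ if $N_x(\sum c_js_j)=\max|c_j|N_x(s_j)$ for all $c_j\in K$. Suppose the functions $\log N_x(s_j)$ are affine with distinct slopes on a segment. Then the basis is orthogonal on the closed segment: for given $c_j$ the equality holds off a finite set, and hence everywhere by continuity. We call such a basis \emph{adapted} to the segment.

\begin{lemma}\label{lem:bases}
Every edge of a skeleton can be cut at type~2 points into at most $3d(r+1)$ segments, each with an adapted basis.
\end{lemma}
\begin{proof}
Let $z$ be a coordinate on the annulus over the edge, and parametrize the edge by $t=\log|z|$. Let $P(z)$ be the monic polynomial whose roots are the zeros of $s^*$ in the annulus. For $s\in V$, expand the analytic function $h_s=Ps/s^*$ as $\sum_nc_n(s)z^n$. Since $P$ and $s/s^*$ have degree at most $d$, all slopes of $\log|h_s|$ lie in $[-d,2d]$.

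Fix a basis of $V$. For $J\subset\ZZ$ of size $r+1$, let $p_J$ be the minor with columns $J$ of its matrix of Laurent coefficients. The function
\[
\Phi(t)=\max\nolimits_J\Big(\log|p_J|+t\sum\nolimits_{j\in J}j\Big)
\]
is locally a finite maximum. It is convex, with breakpoints in $\Lambda$. On an interval of linearity, choose $J$ attaining the maximum throughout. Let $(s_j)_{j\in J}$ be the basis with $c_i(s_j)=\delta_{ij}$ for $i,j\in J$. Cramer's rule and the maximality of $J$ give $|c_n(s_j)|e^{nt}\leq e^{jt}$ for all $n$. Thus $\log|h_{s_j}|=jt$, the basis is adapted, and $J\subset[-d,2d]$. Consequently $\Phi$ has at most $(r+1)(3d-r)+1\leq3d(r+1)$ slopes.
\end{proof}

Now let $x$ have type~2. By Lemma~\ref{lem:bases}, the unit ball $M_x$ of $N_x$ is a lattice, that is, a free $R$-module of rank $r+1$. Reduction of $s/s^*$ embeds $\tilde V_x=M_x\otimes_Rk$ in $k(C_x)$. We obtain a map
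\[
\psi_x\colon C_x\longrightarrow Y_x\subseteq\PP^r_k
\]
onto a curve $Y_x$ that spans $\PP^r_k$. Let $\delta_x$ be the degree of this map and put $a_x=\delta_x\deg Y_x$, so $a_x\geq r\delta_x$. Equivalent points have the same lattice, so their curves $Y_x$ lie in the same projective space. We set
\[
\mu(V)=\max_x\sum_{y\sim x}\delta_y ,
\]
where $x$ and $y$ run over type~2 points.

\begin{lemma}\label{lem:count}
For every type~2 point $x$ we have $\sum_{y\sim x}a_y\leq d$. In particular $r\mu(V)\leq d$.
\end{lemma}
\begin{proof}
Take finitely many points $y\sim x$, and let $f=s/s'$ for $s,s'\in M_x$ with general reductions. We call $f$ a \emph{general pencil} at $x$. It maps each $y$ to the Gauss point $o$ of $\PP^{1,\an}$, and $\tilde f$ has degree $a_y$ on $C_y$. These degrees add up to at most $\deg f\leq d$.
\end{proof}

\begin{remark}\label{rem:limits}
Suppose that $V$ embeds $X$. For a lattice $M\subset V$, let $X_M$ be the special fiber of the closure of $X$ in the projective space over $R$ defined by $M$. Its cycle is the push-forward of the special fiber of any semistable model dominating this closure. The image of a component $C_y$ spans $\PP^r_k$ exactly when $M$ is proportional to $M_y$. Hence the components of $X_{M_x}$ that span $\PP^r_k$ form the cycle $\sum_{y\sim x}\delta_y[Y_y]$.
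\end{remark}

\section{Repairing tropicalizations of curves of high gonality}\label{sec:repair}

This section contains two results. The first shows that $\mu(V)$ is the only obstruction to a linear repair, and that a repair can be certified by tropical multiplicities. The second, which is our main result, bounds $\mu(V)$ in terms of the skeleton.

\begin{theorem}\label{thm:criterion}\leavevmode
\begin{enumerate}[(1)]
\item If $V$ faithfully represents a skeleton with $E\geq1$ edges, it does so with at most $3d(r+1)^2E$ sections.
\item The series $V$ is faithful if and only if $\mu(V)=1$.
\item Suppose that $V$ is faithful and embeds $X$. Every skeleton $\Gamma$ is faithfully represented by a set $S$ such that $\Trop_S(X)$ has multiplicity one at every point of $\trop_S(\Gamma)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:gonality}
Write $\mu=\mu(V)$.
\begin{enumerate}[(1)]
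\item For $0\leq j\leq r$, the metrized complex of $\Sigma$ has a divisor of degree $d-\mu(r-j)$ and rank at least $j$.
\item If $X$ is a Mumford curve and $\chr k=0$, the tree gonality of $\Sigma$ is at most $d-\mu(r-1)$.
\end{enumerate}
In particular, $V$ is faithful whenever $\gon(\Sigma)>d-2r+2$.
\end{theorem}

Taking $r=2$, we obtain a positive answer to the question of Cueto and Markwig under an intrinsic hypothesis. Section~\ref{sec:examples} shows that $d-1$ cannot be replaced by $d-2$.

\begin{corollary}\label{cor:plane}
The skeleton of a smooth plane curve of degree $d\geq3$ satisfies $\gon(\Sigma)\leq d-1$. If equality holds, finitely many linear tropical modifications of the plane produce a tropical curve containing an isometric copy of $\Sigma$ on which all multiplicities are one.
\end{corollary}

Tropical Brill--Noether theory turns Theorem~\ref{thm:gonality} into degree bounds.

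\begin{corollary}\label{cor:BN}
Let $X$ be a Mumford curve of genus $g\geq2$. The complete series $H^0(X,L)$ is faithful in each of the following cases.
\begin{enumerate}[(1)]
\item $\chr k=0$, $d\geq\lfloor3g/2\rfloor+2$, and $\Sigma$ has tree gonality $\lceil g/2\rceil+1$. The last condition holds on a dense open subset of the moduli space of metric graphs~\cite[Theorem~1]{CD}.
\item $d\geq g+2\sqrt g$, and $\Sigma$ has no divisor of degree $e$ and rank at least $j\geq0$ with $(j+1)(g-e+j)>g$. The last condition holds for a generic chain of loops~\cite{CDPR}.
\item $d=g+3$, and the class of $L$ in the real torus $\Pic^{g+3}(\Sigma)$ avoids a polyhedral subset of dimension at most $g-1$ that depends only on $\Sigma$.
\end{enumerate}
\end{corollary}

We prepare the proofs with two lemmas. The first explains how edges get stretched or folded.

\begin{lemma}\label{lem:fold}
Suppose that $\psi_x$ factors through a finite map $\pi\colon C_x\to C'$ of smooth curves.
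\begin{enumerate}[(1)]
\item If $\pi$ has ramification index $e$ at $p$, every $\trop_S$ stretches an initial segment in the direction $p$ by a multiple of $e$.
\item If $\pi$ is unramified at two points $p\neq p'$ of one fiber, the points at the same small distance from $x$ in these two directions are equivalent.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\tilde V_x\subset k(C')$. Choose a basis of $M_x$ whose reductions have distinct orders $n_0,\dots,n_r$ at $\pi(p)$. Its slopes in the direction $p$ are $-en_0,\dots,-en_r$. So it is adapted to an initial segment and determines the norms there. Both claims follow.
\end{proof}

The second lemma will allow us to discard $(r-1)\delta_x$ sheets of a general pencil at $x$. For $p\in C_x$, let $m_p$ be the order at $p$ of the pullback of a general hyperplane through $\psi_x(p)$.

\begin{lemma}\label{lem:room}
Let $x$ be a type~2 point and put $a'=a_x-(r-1)\delta_x\geq1$.
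\begin{enumerate}[(1)]
\item For every $q\in\PP^r_k$ we have $\sum_{\psi_x(p)=q}m_p\leq a'$.
\item If $C_x$ is rational and $\chr k=0$, then $\sum_{p\in P}(m_p-1)\leq2a'-2$ for every finite set $P\subset C_x$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Y'$ be the normalization of $Y_x$. The hyperplanes through $q$ cut out a series of dimension $r-1$ on $Y'$, whose moving part has degree at least $r-1$. On $C_x$, the moving part thus has degree at least $(r-1)\delta_x$, and the fixed part has degree $\sum m_p$. This proves (1).

For (2), take a general point $b\in Y'$. Its vanishing sequence is $0,1,\dots,r$, and its fiber in $C_x$ consists of $\delta_x$ unramified points outside $P$. Let $\sigma,\sigma'$ be linear forms vanishing at $b$ to orders $r-1$ and $r$. The Wronskian $\sigma\,d\sigma'-\sigma'\,d\sigma$ is a nonzero section of $\psi_x^*\mathcal O(2)\otimes\Omega_{C_x}$, which has degree $2a_x-2$. It vanishes to order $2r-2$ at each point over $b$, and to order at least $m_p-1$ at each $p\in P$. Counting zeros gives the claim.
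\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
We may assume that $\Gamma$ has an edge. Let $S$ be the union of the adapted bases from Lemma~\ref{lem:bases}, so $|S|\leq3d(r+1)^2E$. We make two observations.

First, if $x,y\in\Gamma$ and $\trop_S(x)=\trop_S(y)$, then $x\sim y$. Indeed, $N_y=cN_x$ on $S$ for some $c>0$. Since $S$ contains an orthogonal basis at $x$, we get $N_y\leq cN_x$ on $V$. By symmetry equality holds, and evaluating at $s^*$ gives $c=1$.

Second, consider one of the segments, and let $\gamma$ be the greatest common divisor of the differences of the slopes of its adapted basis. By orthogonality, every linear re-embedding stretches the segment piecewise by multiples of $\gamma$, and $\trop_S$ stretches it by exactly $\gamma$. At an interior type~2 point $x$, the ratios of the basis elements reduce to monomials in a coordinate of $C_x\cong\PP^1$. Their exponents are the differences of the slopes, so $\delta_x=\gamma$.

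These observations prove (1). Now assume $\mu(V)=1$. Then every $\gamma$ equals $1$. In a product of two segments, the equation $\trop_S(x)=\trop_S(y)$ defines a $\Lambda$-rational polyhedron, in which the pairs of type~2 points are dense. All such pairs have $x=y$, so $\trop_S$ is injective on $\Gamma$.

Conversely, assume $\mu(V)>1$. Either two distinct type~2 points are equivalent, or $\delta_x>1$ for some $x$. In the second case, a fiber of the map from $C_x$ to the normalization of $Y_x$ contains a ramified point or two unramified points, and Lemma~\ref{lem:fold} applies. In both cases some skeleton is not faithfully represented. This proves (2).

For (3), take an extended skeleton containing $\Gamma$, and subdivide so that $\trop_S$ maps each edge onto an edge or a vertex. Let $e$ be an edge of $\Gamma$ and $e'$ any edge with the same image. The basis adapted to $e$ also has distinct slopes along $e'$, so corresponding points of $e$ and $e'$ are equivalent. Thus $e'=e$, and the image of $e$ has multiplicity one.

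It remains to treat the vertices. For any type~2 point $x\in\Gamma$, rescale the elements of $S$ to have norm one at $x$. They then generate $M_x$. So the initial degeneration at $\trop_S(x)$ is the complement in $X_{M_x}$ of the hyperplanes defined by their reductions. By Remark~\ref{rem:limits}, $Y_x$ has multiplicity one in $X_{M_x}$, and every other component lies in a hyperplane. For each vertex $x$ of $\Gamma$, add to $S$ lifts of equations of these hyperplanes. Enlarging $S$ only shrinks the initial degenerations along $\Gamma$, and never removes the generic point of $Y_x$. Now all multiplicities along the image of $\Gamma$ are one.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gonality}]
Let $x_1,\dots,x_n$ be equivalent type~2 points with $\sum\delta_{x_i}=\mu$, and abbreviate $C_i=C_{x_i}$, $\psi_i=\psi_{x_i}$, and so on. Let $M$ be their common lattice. Fix a loopless skeleton $\Gamma$ with at least one edge and with the $x_i$ among its vertices.

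\smallskip
(1) Let $\pi_i\colon C_i\to Y_i'$ be the map to the normalization of $Y_i$. Fix an effective divisor of degree $r-j$ on $Y_i'$, and let $B_i$ be its pullback to $C_i$. Let $\mathcal D$ be the specialization of $\dv s^*$. The divisor $\mathcal D-\sum B_i$ has degree $d-\mu(r-j)$. We show that it has rank at least $j$.

Let $\mathcal E$ be effective of degree $j$ and supported at unmarked points of the vertex curves. Lift it to an effective divisor on $X$, and choose a subspace $W\subseteq V$ of dimension $r-j+1$ whose elements vanish on this lift. The reduction $\tilde W$ of $W\cap M$ has dimension $r-j+1$ and embeds in each $k(Y_i')$. For $p\in C_i$, let $\nu(p)$ be the least order at $p$ of a nonzero element of $\tilde W$. Specializing the divisors of the elements of $W$ gives
\begin{equation}\label{eq:unmarked}
\mathcal D(p)+\nu(p)\geq\mathcal E(p)\qquad\text{for all unmarked }p\in C_i .
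\end{equation}
Once the fixed part of $\tilde W$ is removed, a divisor of degree $r-j$ on $Y_i'$ imposes at most $r-j$ linear conditions. Hence there is a nonzero $\sigma_i\in\tilde W$ with
\begin{equation}\label{eq:sigma}
\ord_p\sigma_i\geq\nu(p)+B_i(p)\qquad\text{for all }p\in C_i .
\end{equation}

Pick $s\in W\cap M$ with general reduction, so that this reduction has order $\nu(p)$ at every marked point $p$ of every $C_i$. Specialize $s/s^*$ to the metrized complex, and replace its component on each $C_i$ by $\sigma_i$. Call the result $\mathfrak f$. We claim that
\[
\mathcal D+\dv\mathfrak f\geq\mathcal E+\sum\nolimits_iB_i .
\]
Away from the curves $C_i$, the left side is the specialization of $\dv s$, and the claim holds. At an unmarked point of $C_i$, it follows from \eqref{eq:unmarked} and~\eqref{eq:sigma}. At a marked point $p$ of $C_i$, we have $\mathcal D(p)=\mathcal E(p)=0$, and $\log|s/s^*|$ has slope $-\nu(p)$. So the claim follows from~\eqref{eq:sigma}. Retracting to $\Sigma$ proves (1).

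\smallskip
(2) Let $P_i\subset C_i$ be the set of directions of $\Gamma$ at $x_i$, and let $f$ be a general pencil at the $x_i$. By generality, $\tilde f$ has ramification index $m_p$ at each $p\in P_i$, and it separates points of $P_i$ with distinct images under $\psi_i$.

By skeletal simultaneous semistable reduction~\cite[Theorem~A]{ABBR}, there is a finite tree $T\subset\PP^{1,\an}$ containing $f(\Gamma)$ such that $\Gamma'=f^{-1}(T)$ is a skeleton and $f\colon\Gamma'\to T$ is finite and harmonic. To get $f(\Gamma)\subseteq T$, apply that theorem with punctures whose convex hull contains $f(\Gamma)$, and truncate the unbounded edges. All residue curves are rational and all maps between them are separable. So~\eqref{eq:RH} holds, and $f\colon\Gamma'\to T$ is a tropical morphism of degree at most $d$.

We now lower its local degree at each $x_i$ from $a_i$ to $a_i'=a_i-(r-1)\delta_i$. Delete the branches of $\Gamma'$ that leave $x_i$ in directions outside $P_i$. These are trees contained in discs of $X^{\an}\smallsetminus\Gamma$, so they contain no $x_l$. For a direction $t$ of $T$ at $o$, let $T_t$ be the corresponding branch of $T$, and put
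\[
b_{i,t}=\sum_{p\in P_i,\ \tilde f(p)=t}m_p .
\]
The points in this sum have the same image under $\psi_i$, so $b_{i,t}\leq a_i'$ by Lemma~\ref{lem:room}(1). Graft $a_i'-b_{i,t}$ copies of $T_t$ at $x_i$, each mapping identically to $T_t$.

The new graph is obtained by grafting trees onto $\Gamma$, hence onto $\Sigma$. The new map is harmonic at $x_i$ with local degree $a_i'$, and it satisfies~\eqref{eq:RH} there by Lemma~\ref{lem:room}(2). Elsewhere it is either unchanged or a local isometry. It is therefore a tropical morphism. Its degree, computed over $o$, is at most $d-\mu(r-1)$.

\smallskip
Part (2), or part (1) with $j=1$, gives $\gon(\Sigma)\leq d-\mu(r-1)$. Thus~\eqref{eq:main} forces $\mu=1$, and Theorem~\ref{thm:criterion} concludes the proof.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:plane} and~\ref{cor:BN}]
For a plane curve we have $\gon(\Sigma)\leq d-\mu$, so Corollary~\ref{cor:plane} follows from Theorem~\ref{thm:criterion}.

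For Corollary~\ref{cor:BN}, choose $V\subseteq H^0(X,L)$ with $r=d-g$. It suffices to show that $V$ is faithful. In case (1) we have $d-2r+2=2g+2-d\leq\lceil g/2\rceil$, so~\eqref{eq:main} holds. In the other cases, suppose $\mu\geq2$. In case (2), take $j=\lfloor r/2\rfloor$. There is a divisor of degree $e=d-2(r-j)$ and rank at least $j$, while
\[
(j+1)(g-e+j)=(j+1)(r-j)=\lfloor(r+1)^2/4\rfloor>g .
\]
This is a contradiction. In case (3), the divisor constructed for $j=0$ shows that the class of $L$ on $\Sigma$ is $3u+3v+E$, with $u,v\in\Sigma$ and $E$ effective of degree $g-3$. Such classes form a polyhedral set of dimension at most $g-1$.
\end{proof}

\section{Tropical canonical curves}\label{sec:canonical}

In this section we assume that $g\geq3$, $\chr k\neq2$ and $V=H^0(X,\Omega_X)$. Thus $r=g-1$ and $d=2r$. Theorem~\ref{thm:gonality} already shows that $V$ is faithful when $\gon(\Sigma)\geq3$. We now find the exact condition.

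\subsection{Piecewise hyperelliptic curves}
Let $x\neq y$ be type~2 points. An \emph{end} of a component $U$ of $X^{\an}\smallsetminus\{x,y\}$ is a direction at $x$ or $y$ that points into $U$.

\begin{definition}\label{def:pair}
A \emph{strand} is a component $U$ with exactly two ends, one at $x$ and one at $y$, that admits a finite morphism $\pi$ of degree two onto the open unit disc. The pair $(x,y)$ is \emph{two-sheeted} if $C_x$ and $C_y$ are rational and every component of $X^{\an}\smallsetminus\{x,y\}$ is an open disc or a strand. We call $X$ \emph{piecewise hyperelliptic} if it has a two-sheeted pair.
\end{definition}

Since $\pi$ is proper, the preimage of a thin annulus $\{1-\varepsilon<|z|<1\}$ in a strand has one component at each end, and both map isomorphically. So the covering involution $\iota$ of a strand exchanges its ends. A hyperelliptic curve is piecewise hyperelliptic. In general, however, the involutions of the strands need not glue.

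\begin{theorem}\label{thm:noether}
The canonical series of $X$ is faithful if and only if $X$ is not piecewise hyperelliptic. If $X$ is piecewise hyperelliptic and $\Sigma$ is not a point, the canonical series already fails to faithfully represent $\Sigma$.
\end{theorem}

The proof uses the intrinsic norm $\|\omega\|_x$ of a differential form; see \cite[Section~2]{KRZB} or~\cite{CTT}. It is continuous on skeleta. On the skeleton of an annulus with coordinate $z$, it equals $|\omega/(dz/z)|$. If $x$ has type~2 and $\|\omega\|_x=1$, then $\omega$ reduces to a nonzero meromorphic form $\tilde\omega$ on $C_x$, and $\log\|\omega\|$ has slope $-1-\ord_p\tilde\omega$ in the direction $p$.

The formula on annuli has two consequences. We have $\|df\|_x\leq|f(x)|$ for an analytic function $f$. Also, the norm of a nonzero holomorphic form on an open disc strictly increases along any path toward the boundary.

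\begin{lemma}\label{lem:pair}
Two distinct type~2 points are equivalent if and only if they form a two-sheeted pair.
\end{lemma}
\begin{proof}
Assume $x\sim y$. Lemma~\ref{lem:count} gives $a_x=a_y=r$. Hence $\psi_x$ and $\psi_y$ are isomorphisms onto rational normal curves, and a general pencil $f$ satisfies $f^{-1}(o)=\{x,y\}$. Each component $U$ of $X^{\an}\smallsetminus\{x,y\}$ is thus finite over one of the discs of $\PP^{1,\an}\smallsetminus\{o\}$. Its degree is the sum of the ramification indices of $\tilde f$ at its ends.

In particular, every general pencil takes a single value on the ends of $U$. So these ends have the same image in $\PP^r_k$, and there is at most one at $x$ and one at $y$. Choose $f$ with $\tilde f$ unramified at them. If $U$ has one end, it is a disc. If it has two, it is a strand.

Conversely, let $(x,y)$ be two-sheeted. Suppose that some $\omega\in V$ has $\|\omega\|_x=1>\|\omega\|_y$. The slope of $\log\|\omega\|$ from $x$ into a disc is negative. For a strand, consider the holomorphic form $\Tr_\pi\omega$ on the unit disc. On a thin outer annulus it is the sum of the restrictions of $\omega$ to the two ends, and the end at $x$ dominates. So $\|\omega\|$ agrees with $\|\Tr_\pi\omega\|$ along that end, and its slope from $x$ is again negative. Therefore $\tilde\omega$ is a nonzero form without poles on $C_x\cong\PP^1$, which is impossible. By scaling and symmetry, $\|\omega\|_x=\|\omega\|_y$ for all $\omega\in V$. Thus $x\sim y$.
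\end{proof}

We record how $\iota$ acts at a type~2 point $u$ of a strand. If $\iota u\neq u$, then $C_u\cong C_{\pi(u)}$ is rational. If $\iota u=u$, then $C_u\to C_{\pi(u)}$ has degree two and is separable, because $\chr k\neq2$. In that case $\iota$ induces a nontrivial involution of $C_u$ with rational quotient.

\begin{lemma}\label{lem:position}
A piecewise hyperelliptic curve has a two-sheeted pair $(x,y)$ of one of the following kinds:
\begin{enumerate}[(a)]
\item both $x$ and $y$ lie in $\Sigma$;
\item there is a single strand, it contains $\Sigma$, and its involution $\iota$ preserves $\Sigma$. The points $x$ and $y$ retract to one point $u=\iota u$ of $\Sigma$, and $\psi_u$ factors through $C_u/\iota$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take any two-sheeted pair. If it has at least two strands, then $x$ and $y$ lie on a cycle and (a) holds. Otherwise there is a single strand $U$, whose complement consists of two disjoint closed discs. The description of $\Sigma$ by cycles and points of positive genus shows that $\Sigma\subset U$ and $\iota\Sigma=\Sigma$. The retractions $u,v\in\Sigma$ of $x,y$ are type~2 points with $v=\iota u$.

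Let $\omega\in V$ be nonzero and put $c=\max(\|\omega\|_x,\|\omega\|_y)$. Since $x$ and $y$ lie in open discs attached at $u$ and $v$, we have $c<\max(\|\omega\|_u,\|\omega\|_v)$. Write $\Tr_\pi\omega=h\,dz$. Letting $|z|$ tend to $1$ shows that $\sup|h|\leq c$. Since $\omega+\iota^*\omega=\pi^*(h\,dz)$, we obtain
\begin{equation}\label{eq:anti}
\|\omega+\iota^*\omega\|_u\leq c<\max\big(\|\omega\|_u,\|\iota^*\omega\|_u\big).
\end{equation}
It follows that $\|\omega\|_u=\|\omega\|_v$. If $u\neq v$, Lemma~\ref{lem:pair} shows that $(u,v)$ is a pair of kind (a). If $u=v$, then~\eqref{eq:anti} says that the reduction at $u$ of every form in $V$ is anti-invariant under $\iota$. The ratios of these reductions are invariant, and (b) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:noether}]
A two-sheeted pair gives $\mu(V)\geq2$ by Lemma~\ref{lem:pair}. Conversely, suppose that $V$ is not faithful, so $\mu(V)=2$. If $\delta_x=2$ for some $x$, then $\psi_x$ is separable, and Lemma~\ref{lem:fold}(2) gives two equivalent type~2 points. Otherwise such points exist by the definition of $\mu$. They form a two-sheeted pair.

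For the last statement, apply Lemma~\ref{lem:position}. In case (a), two points of $\Sigma$ are equivalent. In case (b), pick a direction $p$ of $\Sigma$ at $u$ and apply Lemma~\ref{lem:fold} to $C_u\to C_u/\iota$. If $\iota p=p$, a segment of $\Sigma$ is always stretched by an even factor. If $\iota p\neq p$, two segments of $\Sigma$ are always folded together.
\end{proof}

\subsection{Which tropical curves have a canonical embedding}
A \emph{stable tropical curve} is a connected metric graph with vertex weights $h_v\geq0$, in which every vertex of weight zero has valency at least three. Its genus is its first Betti number plus the total weight. We view $\Sigma$ as such a curve, with $h_v$ the genus of $C_v$. In this subsection, vertices and edges refer to this structure, and points inside edges have weight zero.

\begin{definition}
A stable tropical curve $\Gamma$ is a \emph{decorated banana} if it has two distinct points $x,y$ of weight zero such that every component of $\Gamma\smallsetminus\{x,y\}$ has genus at most one, has exactly one end at $x$ and one at $y$, and admits a weight-preserving isometry exchanging these ends.
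\end{definition}

A component of genus zero is a segment. A component of genus one has a \emph{core}, namely its cycle or its vertex of weight one. The last condition says that both ends are at the same distance from the core.

\begin{theorem}\label{thm:classification}
Let $\Gamma$ be a stable tropical curve of genus $g\geq3$ with edge lengths in $\Lambda$.
\begin{enumerate}[(1)]
\item If $\Gamma$ is a decorated banana, no curve with minimal skeleton $\Gamma$ has a canonical series that faithfully represents $\Gamma$.
\item Otherwise, $\Gamma$ is the minimal skeleton of a non-hyperelliptic curve whose canonical series is faithful.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:trivalent}
Every trivalent metric graph of genus $g\geq6$ with edge lengths in $\Lambda$ is the minimal skeleton of a canonical curve that has a faithful linear re-embedding.
\end{corollary}
\begin{proof}
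If $x$ has valency $n$ in a decorated banana, then $g\leq(n-1)+n$. For a trivalent graph this gives $g\leq5$.
\end{proof}

\begin{remark}
In genus three, the trivalent decorated bananas are the exceptions found in~\cite{HMRT}. In genus four and five, they arise from a theta graph by decorating two or three edges. Corollary~\ref{cor:trivalent} applies to skeleta of hyperelliptic curves, so condition~\eqref{eq:main} is not necessary for faithfulness.
\end{remark}

For part (2) we choose a lift of $\Gamma$ with as little local symmetry as possible.

\begin{lemma}\label{lem:lift}
Every $\Gamma$ as in Theorem~\ref{thm:classification} is the minimal skeleton of a curve $X$ with the following properties.
\begin{enumerate}[(i)]
\item If a nontrivial involution of $C_v$ with rational quotient preserves the set of marked points, fixing $a$ of them and exchanging $b$ pairs, then $h_v+a+b\leq2$.
\item Distinct vertices of weight zero and valency at least four have non-isomorphic marked curves. Here the markings are unordered.
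\item For distinct open edges $e$ and $e'$, no isomorphism between open subsets of $X^{\an}$ carries the closure of $\tau^{-1}(e)$ onto that of $\tau^{-1}(e')$ and induces isomorphisms of the marked curves at the endpoints.
\end{enumerate}
\end{lemma}
\begin{proof}
Marked curves of genus $h$ with an involution as in (i) are determined, up to finitely many choices, by $2h+2+b$ points on a line. They form a family of dimension at most $2h-1+b$ in a moduli space of dimension $3h-3+a+2b$. Hence general marked curves satisfy (i) and (ii). Every metrized complex with edge lengths in $\Lambda$ is a skeleton of a curve~\cite[Section~3]{ABBR}. So we get a curve $X$ satisfying (i) and (ii).

To arrange (iii), fix for each edge length $\ell$ an element $c\in K$ with $\log|c|=-\ell$. Identify the annulus over an edge $e$ of length $\ell$ with $\{|c|<|z|<1\}$. Let $p\in C_v$ and $q\in C_w$ be the marked points at its outer and inner ends. If $f$ reduces at $v$ to a local parameter at $p$, its dominant Laurent term near the outer end is $\lambda z$ with $|\lambda|=1$. The covector $\tilde\lambda^{-1}d\tilde f\in T_p^*C_v$ does not depend on $f$. In the same way, $c/z$ defines a covector at $q$. Their product is a nonzero element
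\[
\kappa_e\in T_p^*C_v\otimes T_q^*C_w .
\]
Another coordinate with the same orientation has dominant term $\lambda z$ with $|\lambda|=1$, and it scales the two factors inversely. So $\kappa_e$ is intrinsic, and an isomorphism as in (iii) sends $\kappa_e$ to $\kappa_{e'}$.

Cut the annulus into two overlapping parts and reglue them by $z\mapsto\lambda z$ with $|\lambda|=1$. The result is a smooth proper analytic curve, hence algebraic, with the same metrized complex. This operation multiplies $\kappa_e$ by $\tilde\lambda^{\pm1}$ and leaves the other invariants unchanged. Thus all $\kappa_e$ can be prescribed. The marked curves are stable, so there are finitely many isomorphisms among them. For a general choice, none of these sends $\kappa_e$ to $\kappa_{e'}$ with $e\neq e'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
(1) Let $X$ have minimal skeleton $\Gamma$. If $\Gamma\smallsetminus\{x,y\}$ has at least three components, then $x$ and $y$ are vertices. Otherwise there are two components, both of genus one. We then slide $x$ and $y$ by the same small distance toward one core, until their distance to it lies in $\Lambda$. So we may assume that $x$ and $y$ have type~2. By Lemma~\ref{lem:pair}, it suffices to show that the preimage $U$ under $\tau$ of each component is a strand.

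In genus zero, $U$ is an annulus $\{|c|<|z|<1\}$, and we take $\pi=z+c/z$. In genus one, glue a disc along each end of $U$. This gives an elliptic curve $E$ with $U=E^{\an}\smallsetminus(B_1\cup B_2)$, where $B_1$ and $B_2$ are disjoint closed discs. Their boundary points are at the same positive distance from the minimal skeleton of $E$, which is the core. Pick $P_i\in B_i(K)$. The involution $P\mapsto P_1+P_2-P$ preserves the core and isometrically exchanges the rays from the core to $P_1$ and $P_2$. It therefore exchanges $B_1$ and $B_2$. The quotient of $U$ is the complement of a closed disc in $\PP^{1,\an}$, which is an open disc.

\smallskip
(2) Take $X$ as in Lemma~\ref{lem:lift}, and suppose that its canonical series is not faithful. By Theorem~\ref{thm:noether}, it has a pair $(x,y)$ as in Lemma~\ref{lem:position}. Put $\epsilon=1$ in case (a) and $\epsilon=0$ in case (b). Let $U$ be a strand with involution $\iota$. We claim that $\Sigma\cap U$ has genus at most $2-\epsilon$.

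The involution preserves $\Sigma\cap U$. In case (a), this is because $\Sigma\cap U$ consists of the points of $U$ that lie in no open disc inside $U$. Let $H$ be the graph formed by the vertices and closed edges of $\Sigma$ contained in $U$. If $H$ is empty, then $\Sigma\cap U$ is a segment and the claim holds. Otherwise $H$ is connected. In case (b) it equals $\Sigma$. In case (a), $\Sigma\cap U$ consists of $H$ and two legs exchanged by $\iota$.

Every edge of $H$ is mapped to itself. Indeed, the annulus over it lies in $U$, unless we are in case (b) and the edge has $u$ in its interior. Such an edge is preserved because $\iota u=u$. All other edges are preserved by property (iii).

Suppose that $\iota v\neq v$ for some vertex $v$ of $H$. Then $v$ has weight zero, and it is trivalent by (ii). Every edge of $H$ at $v$ or $\iota v$ is preserved, so it joins these two vertices. Hence $H$ has no other vertices. Each of the two carries $\epsilon$ legs, so $H$ has $3-\epsilon$ edges and genus $2-\epsilon$.

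Suppose instead that all $N$ vertices of $H$ are fixed. Each edge is then fixed pointwise or is a flipped loop; let $l$ be the number of flipped loops. The fixed locus maps injectively to a disc, so it contains no cycle. Thus the pointwise fixed edges form a spanning tree of $H$. In total, the curves $C_v$ have $2(N-1)$ fixed marked points and $l+\epsilon$ exchanged pairs. Summing (i) over the vertices gives
\[
\sum\nolimits_vh_v+2(N-1)+l+\epsilon\leq2N .
\]
The genus of $\Sigma\cap U$ is $\sum h_v+l$, so the claim follows.

In case (b) the claim gives $g\leq2$, a contradiction. In case (a), every component of $\Sigma\smallsetminus\{x,y\}$ has the form $\Sigma\cap U$ for a strand $U$, since open discs do not meet $\Sigma$. It has genus at most one, and $\iota$ exchanges its ends. So $\Gamma$ is a decorated banana, again a contradiction. The canonical series of $X$ is therefore faithful. In particular, $X$ is not hyperelliptic.
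\end{proof}

\section{Examples}\label{sec:examples}

We close with two families of Mumford plane curves, taking $\chr k=0$. The first is a variant of the counterexamples of Kawaguchi and Yamaki~\cite{KY}. It shows that Corollary~\ref{cor:plane} is sharp in every degree $d\geq4$.

\begin{example}
Let $X$ be a smooth plane curve of degree $d\geq4$ that reduces to a general union of two conics and $d-4$ lines. This union is a stable curve, so $\Sigma$ is its dual graph. The two conics give $\mu(V)\geq2$, and the corresponding vertices of $\Sigma$ are equivalent. Thus no linear re-embedding is injective on $\Sigma$, and Theorem~\ref{thm:gonality} gives $\gon(\Sigma)\leq d-2$.

We check that equality holds. A partition of the vertices into two nonempty sets, of total degrees $a$ and $d-a$, is crossed by $a(d-a)\geq d-1$ edges. If a tropical morphism to a tree separates two vertices, a general point between their images therefore has at least $d-1$ preimages. Otherwise all $d-2$ vertices lie in one fiber. Hence $\gon(\Sigma)=d-2$.
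\end{example}

One might still hope that linear modifications reveal the cycles of every Mumford plane curve, perhaps with the wrong lengths. Our second family shows that they can miss all of them.

\begin{example}
Let $d=2e\geq4$. The triangle with vertices $(0,0)$, $(4e,0)$ and $(0,e)$ has $g=(2e-1)(e-1)$ interior lattice points. Choose $\Phi(x,w)=\sum c_{ij}x^iw^j$ whose Newton subdivision is a unimodular triangulation of this triangle. Let $\Gamma_0$ be the bounded part of its tropical curve. For small nonzero $\varepsilon\in K$, set $y=x^2+\varepsilon w$ and
\[
F=\sum c_{ij}\,x^{i-2\lfloor i/2\rfloor}\,y^{\lfloor i/2\rfloor}\,w^j .
\]
As a polynomial in $x$ and $y$, this has degree at most $2e$. As a polynomial in $x$ and $w$, it tends to $\Phi$ as $\varepsilon\to0$. So for small $\varepsilon$, the polynomials $F$ and $\Phi$ have the same initial forms along $\Gamma_0$, and these are irreducible on the torus.

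Since $\Gamma_0$ is connected, it lies in the tropicalization of a single irreducible factor of $F$. It has multiplicity one, so it lifts isometrically to the analytification of the corresponding smooth curve $X$. Hence $X$ has genus at least $g$, the arithmetic genus of a plane curve of degree $d$. We conclude that $F(x,y)$ defines a smooth Mumford plane curve $X$ of degree $d$, and that $\Sigma$ lies in the lift of $\Gamma_0$.

For $u$ in this lift, let $\rho(u)$ be the radius of the point $x(u)\in\mathbb A^{1,\an}$. Over a vertex of $\Gamma_0$, the normalized reduction of $x$ is nonconstant, so $\rho(u)=|x(u)|$. The map $x$ has degree at most $d$, so $\log\rho$ has slopes of absolute value at most $d$. Thus $\rho$ is bounded below on $\Sigma$ by a positive constant independent of $\varepsilon$. Likewise, $|w|$ is bounded above. For small $\varepsilon$ we get $|\varepsilon w|<\rho^2$ on $\Sigma$.

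Factoring a quadratic polynomial shows that $|a+bx+cx^2|\geq|c|\rho^2$. Therefore
\[
|a+bx+cy|=|a+bx+cx^2|\qquad\text{on }\Sigma,\text{ for all }a,b,c\in K .
\]
For every linear re-embedding $S$ of $X\subset\PP^2$, the restriction of $\trop_S$ to $\Sigma$ thus factors through the tree $x(\Sigma)$. It sends every cycle of $\Sigma$ to a contractible loop in $\Trop_S(X)$.
\end{example}

\begin{thebibliography}{99}
\bibitem{Ami} O.~Amini, \emph{Reduced divisors and embeddings of tropical curves}, Trans. Amer. Math. Soc. 365 (2013).
\bibitem{AB} O.~Amini and M.~Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. 362 (2015).
\bibitem{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff, \emph{Lifting harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci. 2 (2015).
\bibitem{BPR1} M.~Baker, S.~Payne and J.~Rabinoff, \emph{Nonarchimedean geometry, tropicalization, and metrics on curves}, Algebr. Geom. 3 (2016).
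\bibitem{BPR2} M.~Baker, S.~Payne and J.~Rabinoff, \emph{On the structure of non-Archimedean analytic curves}, Contemp. Math. 605 (2013).
\bibitem{BKKUV} L.~Battistella, K.~K\"uhn, A.~Kuhrs, M.~Ulirsch and A.~Vargas, \emph{Buildings, valuated matroids, and tropical linear spaces}, arXiv:2304.09146.
\bibitem{BJMS} S.~Brodsky, M.~Joswig, R.~Morrison and B.~Sturmfels, \emph{Moduli of tropical plane curves}, Res. Math. Sci. 2 (2015).
\bibitem{CS} M.~Chan and B.~Sturmfels, \emph{Elliptic curves in honeycomb form}, Contemp. Math. 589 (2013).
\bibitem{CTT} A.~Cohen, M.~Temkin and D.~Trushin, \emph{Morphisms of Berkovich curves and the different function}, Adv. Math. 303 (2016).
\bibitem{CD} F.~Cools and J.~Draisma, \emph{On metric graphs with prescribed gonality}, J. Combin. Theory Ser. A 156 (2018).
\bibitem{CDPR} F.~Cools, J.~Draisma, S.~Payne and E.~Robeva, \emph{A tropical proof of the Brill--Noether theorem}, Adv. Math. 230 (2012).
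\bibitem{CM} M.~A.~Cueto and H.~Markwig, \emph{How to repair tropicalizations of plane curves using modifications}, Exp. Math. 25 (2016); arXiv:1409.7430.
\bibitem{FJ} M.~Fedorchuk and D.~Jensen, \emph{Stability of 2nd Hilbert points of canonical curves}, arXiv:1111.5339.
\bibitem{GL} M.~Green and R.~Lazarsfeld, \emph{On the projective normality of complete linear series on an algebraic curve}, Invent. Math. 83 (1986).
\bibitem{HMY} C.~Haase, G.~Musiker and J.~Yu, \emph{Linear systems on tropical curves}, Math. Z. 270 (2012).
\bibitem{HMRT} M.~A.~Hahn, H.~Markwig, Y.~Ren and I.~Tyomkin, \emph{Tropicalized quartics and canonical embeddings for tropical curves of genus 3}, Int. Math. Res. Not. (2021); arXiv:1802.02440.
\bibitem{JSY} M.~Joswig, B.~Sturmfels and J.~Yu, \emph{Affine buildings and tropical convexity}, Albanian J. Math. 1 (2007).
\bibitem{KMM} E.~Katz, H.~Markwig and T.~Markwig, \emph{The $j$-invariant of a plane tropical cubic}, J. Algebra 320 (2008).
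\bibitem{KRZB} E.~Katz, J.~Rabinoff and D.~Zureick-Brown, \emph{Uniform bounds for the number of rational points on curves of small Mordell--Weil rank}, Duke Math. J. 165 (2016).
\bibitem{KY} S.~Kawaguchi and K.~Yamaki, \emph{Effective faithful tropicalizations associated to linear systems on curves}, Mem. Amer. Math. Soc. 270 (2021); arXiv:1612.01098.
\bibitem{KT} S.~Keel and J.~Tevelev, \emph{Geometry of Chow quotients of Grassmannians}, Duke Math. J. 134 (2006).
\bibitem{Man} M.~Manjunath, \emph{Tropical graph curves}, arXiv:1603.08870.
\bibitem{Mik} G.~Mikhalkin, \emph{Tropical geometry and its applications}, Proceedings of the International Congress of Mathematicians, Vol.~II, 2006.
\bibitem{SSW} M.~Schwegele, K.~Stern and S.~Wewers, \emph{Semistable reduction of smooth quartics}, arXiv:2606.13863.
\end{thebibliography}

\end{document}
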